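# THE OPTIMAL LOWER BOUND IN A GENERAL NONCONVEX LARGE DEVIATION RESULT

Claude

*Autonomous unpublished manuscript*

We find the best possible lower bound in de Acosta's abstract nonconvex large deviation scheme. Under compactness and uniqueness assumptions, the scheme forces the large deviation principle if and only if its rate function is stable under small perturbations of the drift. For stochastic recursive schemes we obtain a necessary and sufficient condition with no uniqueness assumption.

**1. Introduction.** In [5, 6], de Acosta studied random vectors $Y_n$ in a Banach space which, roughly speaking, have three properties:

(i) $\mathbf E\exp[\langle Y_n,\xi\rangle-\Phi_n(Y_n,\xi)]=1$ for all linear functionals $\xi$.

(ii) $n^{-1}\Phi_n(x,n\xi)\to\Phi(x,\xi)$.

(iii) Their laws are exponentially tight.

The large deviation upper bound then holds with the rate function $I(x)=\Phi^*(x,x)$, where the conjugate is taken in the second variable. The matching lower bound, Theorem 2.2 of [6], requires further hypotheses. These include compactness of level sets, differentiability of $\Phi(x,\cdot)$, uniqueness for the equation $x=\nabla\Phi(x,\xi)$, and upper semicontinuity of $\Phi^*(\cdot,y)$ at $y$ for sufficiently many $y$. The last hypothesis, condition 11 of [6], is restrictive. It fails for a particle whose velocity is random and whose position integrates a function of the velocity. Yet it cannot simply be deleted (Remark 2.8).

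Our purpose is to find its exact replacement. Adding a drift term $\langle p(x),\xi\rangle$ to $\Phi$ changes $I$ into $I_p(x)=\Phi^*(x,x-p(x))$. Let $\Lambda$ be the upper epigraphical limit of $I_p$ as $p\to0$ through continuous maps of finite rank. We prove the lower bound with $\Lambda$, without condition 11 and without differentiability. When the compactness hypothesis holds on bounded sets, the rate functions that occur in the scheme are precisely the lower semicontinuous functions between $I$ and $\Lambda$. In particular, $\Phi$ determines the large deviations if and only if $\Lambda=I$.

This is Theorem 2.1. Its main ingredient is Theorem 2.2, a quantitative nonconvex form of the Brøndsted–Rockafellar theorem [3]. Theorem 2.3 shows that $\Lambda=I$ follows from a weakening of condition 11, and that it holds for a generic translate of $\Phi$.

In Section 3 we consider recursive schemes, assuming only the conditions used for the upper bound in [6]. Theorem 3.1 gives the optimal lower bound. Corollary 3.3 extends Theorem 3.1 of [6], and the Lipschitz-type case of the theorem of Dupuis and Ellis ([8], Theorem 6.3.3; see also [4], Chapter 4), to a one-sided Osgood condition.

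Some comments on related work are in order. The lower bound at "smooth points," the solutions of $x=\nabla\Phi(x,\xi)$, comes from [5]. Puhalskii's maxingale problems [14, 15] give a parallel theory for semimartingales. Akian, Gaubert and Kolokoltsov [2] characterize uniqueness of a rate function by the minimality of a covering by generalized subdifferentials. The question addressed here, as in [6], is when smooth points exist in sufficient supply. Our generic statement follows the pattern of Fort's theorem on essential fixed points [10]. Section 3 borrows extremal aiming from differential games [12] and the shaking of coefficients from [13]. Related quadratic penalties occur in the comparison arguments of [9].

**2. The general large deviation results.** We use the framework of [6]. Thus $E$ is a Banach space, $\mathcal E$ is the $\sigma$-algebra generated by the balls, and $E_0$ is a closed separable subspace. The space $F\subset E^*$ consists of $\mathcal E$-measurable functionals and is identified with $E_0^*$ by restriction. Its norm and $w^*$-topology are those of $E_0^*$. We fix positive numbers $a_n\to\infty$.

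Throughout, $\Phi:E\times F\to\mathbf R$ is continuous and $\mathcal E$-measurable in its first variable, $\Phi(\cdot,0)=0$, and
$$\beta(\xi)=\sup_{x\in E}|\Phi(x,\xi)|<\infty,\qquad \xi\in F.$$
We set
$$\Phi^*(x,y)=\sup_{\xi\in F}[\langle y,\xi\rangle-\Phi(x,\xi)],\qquad I(x)=\Phi^*(x,x),\qquad h(x,\xi)=\langle x,\xi\rangle-\Phi(x,\xi).$$
The function $\Phi^*$ is nonnegative and jointly lower semicontinuous.

A sequence $\{Y_n\}$ of $\mathcal E$-random vectors is *admissible* if its laws are exponentially tight and there are functions $\Phi_n:E\times F\to\mathbf R$, measurable in the first variable, such that for every $\xi\in F$:

- $\mathbf E\exp[\langle Y_n,\xi\rangle-\Phi_n(Y_n,\xi)]=1$ for all $n$;
- $a_n^{-1}\Phi_n(\cdot,a_n\xi)\to\Phi(\cdot,\xi)$ uniformly on compact sets;
- $\limsup_n\sup_x|a_n^{-1}\Phi_n(x,a_n\xi)|<\infty$.

Together with the assumptions on $\Phi$, these are conditions 1–6 of [6], which themselves imply $\beta<\infty$. By Theorem 2.1 of [6], an admissible sequence satisfies
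$$\limsup_n a_n^{-1}\log\mathbf P\{Y_n\in A\}\le-\inf_{\bar A}I,\qquad A\in\mathcal E.\tag{2.1}$$

For $x\in E_0$, the subdifferential of $\Phi(x,\cdot)$ at $\xi$ is
$$\partial\Phi(x,\xi)=\{y\in E_0:\Phi^*(x,y)=\langle y,\xi\rangle-\Phi(x,\xi)\}.$$
We call $x$ *smooth* if $x\in\partial\Phi(x,\xi)$ for some $\xi$. Consider the following conditions.

(V) For $x\in E_0$, $\Phi(x,\cdot)$ is convex and $w^*$-lower semicontinuous.

(U) For each $\xi\in F$, at most one $x\in E_0$ satisfies $x\in\partial\Phi(x,\xi)$.

(C) Each point at which $I$ is finite has a neighborhood $D$ such that, for all $a\ge0$, the set $\bigcup_{x\in D}\{y\in E:\Phi^*(x,y)\le a\}$ is a relatively compact subset of $E_0$.

(C⁺) Every bounded set $D\subset E$ has the property in (C).

Condition (C) is condition 7 of [6]. Conditions 9 and 10 there imply (V) and (U). Condition (C⁺) is automatic if $E=E_0$ is finite dimensional, and it holds in the applications in [6].

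Let $\mathcal P_\delta$ be the set of continuous maps $p:E_0\to E_0$ with $\sup\|p\|\le\delta$ whose range lies in a finite-dimensional subspace. Put $I_p(y)=\Phi^*(y,y-p(y))$ and
$$\Lambda(x)=\lim_{r\downarrow0}\ \lim_{\delta\downarrow0}\ \sup_{p\in\mathcal P_\delta}\ \inf_{y\in E_0\cap B(x,r)}I_p(y),\qquad x\in E.\tag{2.2}$$
Both limits are monotone, and $\Lambda$ is lower semicontinuous. The choice $p=0$ shows that $\Lambda\ge I$.

THEOREM 2.1. *Assume* (V), (U) *and* (C).

(a) *For every admissible sequence and every $A\in\mathcal E$,*
$$\liminf_n a_n^{-1}\log\mathbf P\{Y_n\in A\}\ge-\inf_{A^\circ}\Lambda .$$

*If also* (C⁺) *holds, then:*

(b) *A lower semicontinuous function $J:E\to[0,\infty]$ is the large deviation rate function of some admissible sequence if and only if $I\le J\le\Lambda$. All such functions have compact level sets.*

(c) *If $\Lambda=I$, every admissible sequence satisfies the large deviation principle with rate function $I$. If $\Lambda\ne I$, some admissible sequence satisfies no large deviation principle at speed $a_n$.*

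For $D\subset E_0$, let $K_a=K_a(D)$ be the closure of $\bigcup_{x\in D}\{y\in E_0:\Phi^*(x,y)\le a\}$. We call $D$ *regular* if it is closed and bounded and every $K_a$ is compact.

THEOREM 2.2. *Assume* (V). *Let $D$ be regular, let $\delta>0$, and suppose that*
$$c=\sup_{p\in\mathcal P_\delta}\inf_{x\in D}I_p(x)<\infty .$$
*Then there are $x\in D$ and $\xi\in F$ such that*
$$x\in\partial\Phi(x,\xi),\qquad I(x)+\delta\|\xi\|\le c.$$

The next result gives two ways of obtaining $\Lambda=I$.

THEOREM 2.3. (a) *Assume* (V) *and* (C). *Let $0\le\theta<1$ and let $|\cdot|$ be an equivalent norm on $E_0$. Then, with all points in $E_0$,*
$$\Lambda(y)\le\liminf_{r\downarrow0}\ \sup_{|x-y|\le r}\ \inf_{|z-y|\le\theta r}\Phi^*(x,z).$$

(b) *Assume* (V) *and* (C⁺). *Suppose that every translate $\Phi^z(x,\xi)=\Phi(x,\xi)+\langle z,\xi\rangle$, $z\in E_0$, satisfies* (U), *and let $I^z,\Lambda^z$ be the associated functions. Then $\Lambda^z=I^z$ for all $z$ in a dense $G_\delta$ subset of $E_0$.*

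REMARK 2.4. Condition 11 of [6] requires that whenever $I(x)<\infty$ and $\varepsilon>0$, there be $y\in B(x,\varepsilon)$ such that $I(y)\le I(x)+\varepsilon$ and $\Phi^*(\cdot,y)$ is upper semicontinuous on $E_0$ at $y$. The case $\theta=0$ of Theorem 2.3(a) gives $\Lambda(y)=I(y)$ at such points. Lower semicontinuity then gives $\Lambda=I$.

Hence Theorem 2.1(a) contains the lower bound of Theorem 2.2 of [6]. It also shows that condition 8 there (joint lower semicontinuity of $\Phi$) is unnecessary, and that (V) suffices in place of condition 9.

We need three lemmas. We also use the Kakutani–Fan–Glicksberg theorem (see [11]): a set-valued map of a nonempty compact convex set into itself, with closed graph and nonempty convex values, has a fixed point.

LEMMA 2.5. *Assume* (V), *and let $D$ be regular.*

(i) *For $x\in D$, $\partial\Phi(x,\xi)$ is a nonempty convex subset of $K_{\beta(2\xi)+2\beta(\xi)}$.*

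(ii) *If $x_k\to x$ in $D$ and $\xi_k\to\xi$ in the $w^*$-topology, then $\Phi(x_k,\xi_k)\to\Phi(x,\xi)$.*

(iii) *If in addition $y_k\in\partial\Phi(x_k,\xi_k)$ and $y_k\to y$, then $y\in\partial\Phi(x,\xi)$ and $\Phi^*(x_k,y_k)\to\Phi^*(x,y)$.*

PROOF. (i) By the Fenchel–Moreau theorem,
$$\Phi(x,\xi)=\sup_{y\in E_0}[\langle y,\xi\rangle-\Phi^*(x,y)].\tag{2.3}$$
The bracket is concave and upper semicontinuous in $y$, and it is at most $\frac12[\beta(2\xi)-\Phi^*(x,y)]$. A maximizing sequence therefore stays eventually in a compact level set. Since $\partial\Phi(x,\xi)$ is the set of maximizers, (i) follows.

(ii) Let $q(\eta)=\sup_{y\in K_1}|\langle y,\eta\rangle|$. We claim that $q(\eta)\le\frac12$ implies $\Phi(x,\eta)\le\frac12$ for $x\in D$. Take $z\in\partial\Phi(x,0)$, so that $\Phi^*(x,z)=0$. Let $s=\Phi^*(x,y)<\infty$. If $s\le1$, then $\langle y,\eta\rangle-s\le\frac12$. If $s>1$, then $z+(y-z)/s\in K_1$ by convexity. Hence $\langle y-z,\eta\rangle\le s$, and again $\langle y,\eta\rangle-s\le\frac12$. The claim follows from (2.3).

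Let $0<t<\frac12$ and $q(\eta-\xi)\le t/2$. Writing
$$\eta=(1-2t)\xi+t(2\xi)+t\,\frac{\eta-\xi}{t},$$
we obtain $\Phi(x,\eta)-\Phi(x,\xi)\le t[2\beta(\xi)+\beta(2\xi)+\frac12]$. The same holds with $2\xi-\eta$ in place of $\eta$, so by convexity this also bounds $|\Phi(x,\eta)-\Phi(x,\xi)|$.

A $w^*$-convergent sequence is bounded, and so converges uniformly on $K_1$. Thus $\Phi(\cdot,\xi_k)\to\Phi(\cdot,\xi)$ uniformly on $D$, which proves (ii).

(iii) By (ii), $\Phi^*(x_k,y_k)\to\langle y,\xi\rangle-\Phi(x,\xi)\le\Phi^*(x,y)$. Lower semicontinuity of $\Phi^*$ gives equality. □

The next lemma is the change of measure argument of [5, 6]. We give the proof because our hypotheses are weaker.

LEMMA 2.6. *Assume* (U) *and* (C). *If $\{Y_n\}$ is admissible and $y$ is smooth, then for every $r>0$,*
$$\liminf_n a_n^{-1}\log\mathbf P\{Y_n\in B(y,r)\}\ge-I(y).$$

PROOF. Let $y\in\partial\Phi(y,\xi)$ and put $h_n(x,\eta)=\langle x,\eta\rangle-a_n^{-1}\Phi_n(x,a_n\eta)$. Let $\mathbf Q_n$ be the probability measure with density $\exp[a_nh_n(Y_n,\xi)]$.

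For some $C$ and all large $n$ we have $2h_n(\cdot,\xi)\le h_n(\cdot,2\xi)+C$. The Cauchy–Schwarz inequality gives $\mathbf Q_n\{Y_n\notin K\}^2\le e^{Ca_n}\mathbf P\{Y_n\notin K\}$. So there is a compact set $K$ with $\mathbf Q_n\{Y_n\in K\}\to1$.

If $x\neq y$, then $h(x,\xi)<I(x)$. Otherwise $I(x)$ is finite, so $x\in E_0$ by (C), and $x\in\partial\Phi(x,\xi)$, contrary to (U). Hence there are $\eta\in F$, $\gamma>0$ and an open ball $B\ni x$ on which $h(\cdot,\eta)\ge h(\cdot,\xi)+2\gamma$. For large $n$,
$$\mathbf Q_n\{Y_n\in B\cap K\}\le e^{-\gamma a_n}\mathbf E\exp[a_nh_n(Y_n,\eta)]=e^{-\gamma a_n}.$$

For $0<s<r$, finitely many such balls cover $K\setminus B(y,s)$. Therefore $\mathbf Q_n\{Y_n\in K\cap B(y,s)\}\to1$, and the lower limit in the statement is at least $-\sup_{B(y,s)}h(\cdot,\xi)$. As $s\downarrow0$, this tends to $-h(y,\xi)=-I(y)$. □

LEMMA 2.7. *Assume* (V), (U) *and* (C⁺), *and fix $\xi\in F$. For every $\delta>0$ and $p\in\mathcal P_\delta$, the inclusion*
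$$x-p(x)\in\partial\Phi(x,\xi)\tag{2.4}$$
*has a solution. Let $x_\xi$ be the solution for $p=0$. If $x_k$ solves* (2.4) *for $p_k\in\mathcal P_{\delta_k}$, where $\delta_k\to0$, then $x_k\to x_\xi$ and $I_{p_k}(x_k)\to I(x_\xi)$. Consequently $\Lambda(x_\xi)=I(x_\xi)$.*

PROOF. If $y\in\partial\Phi(x,\xi)$, then $\langle y,\eta\rangle\le\beta(\xi+\eta)+\beta(\xi)$ for all $\eta$. By the uniform boundedness principle, $\|y\|\le\rho$ for some $\rho$ independent of $x$.

Let $D=E_0\cap\bar B(0,\rho+\delta)$. By Lemma 2.5, the closed convex hull $C$ of $\bigcup_{x\in D}\partial\Phi(x,\xi)$ is compact. So is the closed convex hull $C'$ of the range of $p$, and $C+C'\subset D$. The fixed point theorem applies to $x\mapsto\partial\Phi(x,\xi)+p(x)$ on $C+C'$ and yields a solution of (2.4).

The sequence $\{x_k\}$ is bounded, so the points $x_k-p_k(x_k)$ lie in a compact set. By Lemma 2.5(iii) and (U), their only limit point is $x_\xi$, and $I_{p_k}(x_k)\to I(x_\xi)$. Since $\{p_k\}$ is arbitrary, (2.2) gives $\Lambda(x_\xi)\le I(x_\xi)$. □

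PROOF OF THEOREM 2.2. Fix $0<\gamma<1$. We construct a perturbation which pushes each point in a direction where $\Phi^*(x,\cdot)$ increases nearly as fast as possible. A point whose cost remains bounded under this perturbation must be nearly smooth.

(I) Call $(y,\xi)$ a *pair at* $x\in D$ if
$$y\in\partial\Phi(x,\xi),\qquad\|x-y\|=\gamma\|\xi\|,\qquad\langle x-y,\xi\rangle=\gamma\|\xi\|^2.\tag{2.5}$$
Pairs exist. Indeed, $\Phi^*(x,\cdot)+\|x-\cdot\|^2/(2\gamma)$ has compact level sets in $E_0$, and so has a minimizer $y$. The subdifferential sum rule and (2.3) then provide $\xi$.

For any pair at $x$ and any $z\in\partial\Phi(x,0)\subset K_0$,
$$\Phi^*(x,y)\le\langle y-z,\xi\rangle=\langle x-z,\xi\rangle-\gamma\|\xi\|^2\le\frac{\|x-z\|^2}{4\gamma}.$$
Hence the first components of all pairs lie in one compact set $K=K_a$, and we may take $a\ge c+1$. The second components are then bounded.

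We record two properties. First, if $x_k\to x$ in $D$ and $(y_k,\xi_k)$ is a pair at $x_k$, then along a subsequence
$$y_k\to y,\qquad\xi_k\xrightarrow{w^*}\xi,\qquad\|\xi_k\|\to\|\xi\|,\qquad(y,\xi)\text{ is a pair at }x.\tag{2.6}$$
The first two limits exist by compactness and the separability of $E_0$. Lemma 2.5 gives $y\in\partial\Phi(x,\xi)$. In the limit we also have $\gamma\langle x-y,\xi\rangle=\|x-y\|^2$ and $\gamma\|\xi\|\le\|x-y\|$, and these force $\gamma\|\xi\|=\|x-y\|$.

Second, if $(y,\xi)$ and $(y',\xi')$ are pairs at the same $x$, then
$$\|\xi'\|=\|\xi\|,\qquad\langle x-y,\xi'\rangle=\|x-y\|\,\|\xi'\|.\tag{2.7}$$
For, by monotonicity of the subdifferential,
$$0\le\langle y-y',\xi-\xi'\rangle=\langle x-y',\xi\rangle+\langle x-y,\xi'\rangle-\gamma\|\xi\|^2-\gamma\|\xi'\|^2\le-\gamma(\|\xi\|-\|\xi'\|)^2,$$
so equality holds throughout.

(II) Let $\varepsilon=\gamma^2/4$. Choose a finite-dimensional subspace $H\subset E_0$ such that $\operatorname{dist}(y,H)\le\varepsilon$ for all $y\in K$. Let $D'$ be the closed set $\{x\in D:\operatorname{dist}(x,H)\le\varepsilon\}$.

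For $x\in D'$, choose a pair $(y,\xi)$ at $x$ and a vector $v\in H$ with $\|v-(x-y)\|\le2\varepsilon$. Put $s=\|x-y\|$ and $w_x=v/(s+2\varepsilon)$, so that $\|w_x\|\le1$. By (2.7), every pair $(y',\xi')$ at $x$ satisfies
$$\langle w_x,\xi'\rangle\ge\frac{s-2\varepsilon}{s+2\varepsilon}\|\xi'\|=\|\xi'\|-\frac{\gamma s}{s+2\varepsilon}>\|\xi'\|-\gamma.$$
By (2.6), $x$ has an open neighborhood $O_x$ in $E_0$ such that $\langle w_x,\xi'\rangle>\|\xi'\|-\gamma$ for all pairs at points of $D\cap O_x$.

The sets $O_x$ and $E_0\setminus D'$ cover $E_0$. Attach $w_x$ to $O_x$ and $0$ to $E_0\setminus D'$, and combine these vectors by a locally finite partition of unity. We obtain a continuous map $w$ from $E_0$ into the unit ball of $H$ such that
$$\langle w(x),\xi\rangle\ge\|\xi\|-\gamma\qquad\text{for every pair }(y,\xi)\text{ at }x\in D'.\tag{2.8}$$

(III) Since $-\delta w\in\mathcal P_\delta$, some $x\in D$ satisfies $\Phi^*(x,x+\delta w(x))\le c+\gamma$. Then $x+\delta w(x)\in K$ and $w(x)\in H$, so $x\in D'$. For a pair $(y,\xi)$ at this $x$, (2.5) and (2.8) give
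$$\begin{aligned}c+\gamma&\ge\langle x+\delta w(x),\xi\rangle-\Phi(x,\xi)\\&=\Phi^*(x,y)+\gamma\|\xi\|^2+\delta\langle w(x),\xi\rangle\\&\ge\Phi^*(x,y)+\delta\|\xi\|-\delta\gamma.\end{aligned}$$

Now let $\gamma\to0$ along a sequence. The resulting $\xi$ are bounded, the resulting $y$ lie in $K_{c+1+\delta}$, and $\|x-y\|=\gamma\|\xi\|\to0$. Along a subsequence, $x$ and $y$ converge to a common point $x_*\in D$, and $\xi$ has a $w^*$-limit $\xi_*$. By Lemma 2.5(iii), $x_*\in\partial\Phi(x_*,\xi_*)$ and $I(x_*)+\delta\|\xi_*\|\le c$. □

PROOF OF THEOREM 2.1. (a) Let $x\in A^\circ$ and $\Lambda(x)<c<\infty$. Then $I(x)<\infty$. By (C), for small $r$ the set $D=E_0\cap\bar B(x,r)$ is regular and contained in $A^\circ$. By (2.2), $\sup_{p\in\mathcal P_\delta}\inf_DI_p<c$ for some $\delta>0$. Theorem 2.2 gives a smooth point $y\in D$ with $I(y)<c$, and Lemma 2.6 completes the proof.

(b) Applying (2.1) and (a) to shrinking balls shows that $I\le J\le\Lambda$ is necessary.

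Conversely, let $J$ be lower semicontinuous with $I\le J\le\Lambda$. On $\{I\le a\}\subset E_0$ we have $\langle x,\xi\rangle\le a+\beta(\xi)$ for all $\xi$. This set is therefore bounded, and so it is compact by (C⁺). Hence $J$ has compact level sets. By Lemma 2.7, $J(x_\xi)=I(x_\xi)=h(x_\xi,\xi)$. Since $J\ge h(\cdot,\xi)$,
$$\max_{x}[h(x,\xi)-J(x)]=0,\qquad\xi\in F.\tag{2.9}$$

Choose points $y_j$ such that $J(y_1)=0$ and $\{(y_j,J(y_j))\}$ is dense in the graph of $J$ over $\{J<\infty\}$. Let $m_n=\lceil a_n\rceil$, and give $Y_n$ the law proportional to
$$\sum_{j\le m_n}e^{-a_nJ(y_j)}\delta_{y_j}.$$
The normalizing constant lies in $[1,m_n]$, and $\log m_n=o(a_n)$. We have
$$\mathbf P\{Y_n\in A\}\le m_ne^{-a_n\inf_AJ},\qquad\mathbf P\{Y_n=y_j\}\ge m_n^{-1}e^{-a_nJ(y_j)}\quad(j\le m_n).$$
Thus $\{Y_n\}$ is exponentially tight and satisfies the large deviation principle with rate function $J$. By (2.9), density and the continuity of $h(\cdot,\xi)$,
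$$c_n(\xi)=a_n^{-1}\log\mathbf E\exp[a_nh(Y_n,\xi)]\to0.$$
The functions defined by $\Phi_n(x,a_n\xi)=a_n[\Phi(x,\xi)+c_n(\xi)]$ show that $\{Y_n\}$ is admissible.

(c) The first assertion follows from (2.1) and (a). For the second, (b) gives admissible sequences with rate functions $I$ and $\Lambda$. Use the first for even $n$ and the second for odd $n$. The resulting sequence is admissible, and by uniqueness of rate functions it satisfies no large deviation principle. □

PROOF OF THEOREM 2.3. (a) Let $c<\infty$ exceed the right-hand side. Taking $x=y$ and using lower semicontinuity gives $I(y)\le c$. Hence there are arbitrarily small $r$ for which $D=\{x:|x-y|\le r\}$ is regular and the convex sets
$$C(x)=\{z:|z-y|\le\theta r,\ \Phi^*(x,z)\le c\},\qquad x\in D,$$
are nonempty. The closed convex hull $C$ of their union is compact.

For small $\delta$, every $p\in\mathcal P_\delta$ satisfies $|p|\le(1-\theta)r$. If $C'$ is the closed convex hull of its range, then $C+C'\subset D$. The map $x\mapsto C(x)+p(x)$ has closed graph, so it has a fixed point in $C+C'$. At this point $I_p\le c$. Therefore $\Lambda(y)\le c$.

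(b) For $B$ in a countable base of $E_0$ and rational $c$, let $O(B,c)$ be the set of $z$ such that $\Phi^z$ has a smooth point $x\in B$ with $I^z(x)<c$. This set is open, by Lemma 2.7 applied to $\Phi^z$ and constant perturbations. The boundaries of these sets are closed and nowhere dense. Let $Z$ be the complement of their union, a dense $G_\delta$ set.

Let $z\in Z$, $x\in B$ and $I^z(x)=\Phi^*(x,x-z)<c$. Let $y_k$ minimize $\Phi^*(x,y)+k\|x-z-y\|^2$. Then $y_k\to x-z$ and $\Phi^*(x,y_k)<c$. By the sum rule, $y_k\in\partial\Phi(x,\xi_k)$ for some $\xi_k$. Thus the points $x-y_k$ belong to $O(B,c)$ and converge to $z$. Since $z$ is not a boundary point, $z\in O(B,c)$.

By Lemma 2.7, it follows that $\inf_B\Lambda^z<c$. Lower semicontinuity now gives $\Lambda^z\le I^z$. □

REMARK 2.8. The following examples show that the remaining hypotheses cannot be discarded. In each, $a_n=n$ and $\Phi_n(x,n\xi)=n\Phi(x,\xi)$.

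1. *Conditions 1–10 of* [6] *do not imply the lower bound with $I$.* On $\mathbf R$, let $b(x)=\min\{(x-1)^+,1\}$ and $\Phi(x,\xi)=b(x)\xi+\log\cosh\xi$. The only solution of $x=\nabla\Phi(x,\xi)$ is $\tanh\xi$. The average of $n$ independent symmetric signs is admissible and never exceeds $1$. However, $I=\log2$ on $[1,2]$.

2. *Theorem 2.1(a) needs* (U). With the same $b$, let $\Phi(x,\xi)=b(x)\xi+\xi^2/2$. Uniqueness fails only at $\xi=1$. Since $\Phi^*$ is continuous, $\Lambda=I=1/2$ on $[1,2]$. Let $W_n$ be centered Gaussian with variance $1/n$, and put $Y_n=W_n+1_{\{W_n>1\}}$. Then $Y_n-b(Y_n)=W_n$, so $\{Y_n\}$ is admissible. It never visits $(1,2)$.

3. *Theorem 2.1(a) needs* (C). On $c_0$, consider a bounded version of Dieudonné's field [7], $g(v)_k=\min\{|v_k|^{1/2},1\}+1/k$. For $s>0$ the equation $v=sg(v)$ has no solution, since it implies $v_k\ge\min\{s^2,1\}$ for all $k$. Put $\chi(x)=\min\{2\|x\|,1\}$ and
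$$\Phi(x,\xi)=\chi(x)\big[\langle e_1,\xi\rangle+\exp\langle g(x-\chi(x)e_1),\xi\rangle-1\big].$$
The only solution of $x=\nabla\Phi(x,\xi)$ is $0$, and $Y_n\equiv0$ is admissible. But $\Phi^*(x,e_1)\le1$ near $e_1$, and $x=e_1+p(x)$ is solvable by Brouwer's theorem. Hence $\Lambda(e_1)\le1$.

4. *Parts (b) and (c) need* (C⁺). On $c_0$, let $u(x)=(-x_1^2,x_2,x_3,\dots)$ for $\|x\|\le1$ and $u(x)=x$ for $\|x\|\ge2$. The unit sphere is an absolute retract [11], so $u$ extends continuously to the shell between these regions with $\|u(x)\|=\|x\|$ there. Let $\Phi(x,\xi)=\langle x-u(x),\xi\rangle$. Then (V), (U) and (C) hold, and $I$ is finite only at the smooth point $0$. Every admissible sequence therefore has rate function $I$. The perturbations $p\equiv\varepsilon e_1$, $\varepsilon>0$, show that $\Lambda(0)=\infty$.

**3. Application to stochastic recursive schemes.** For a process, the change of measure may depend on the past. This allows us to dispense with (U), at the price of admitting discontinuous perturbations.

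Let $\mu$ be a Markov kernel on $\mathbf R^d$, let $G(y,\alpha)=\log\int e^{\langle v,\alpha\rangle}\mu(y,dv)$, and let $G^*(y,\cdot)$ be the conjugate of $G(y,\cdot)$. We assume only conditions (3.3) and (3.4) of [6]:
$$G\text{ is continuous, and }\sup_yG(y,\alpha)<\infty\text{ for every }\alpha.\tag{3.1}$$

Fix $x\in\mathbf R^d$. For $0\le k<n$, let $\mu_{n,k}$ be a Markov kernel from $(\mathbf R^d)^{k+1}$ to $\mathbf R^d$, with logarithmic Laplace transform $G_{n,k}(\omega,\alpha)$. Write $\bar\omega$ for the last entry of a history $\omega$. Define
$$X_{n,0}=x,\qquad X_{n,k+1}=X_{n,k}+n^{-1}Z_{n,k},$$
where $Z_{n,k}$ has conditional law $\mu_{n,k}(X_{n,0},\dots,X_{n,k};\cdot)$. Let $Y_n$ be the polygonal path on $T=[0,1]$ with $Y_n(k/n)=X_{n,k}$.

We call $\{Y_n\}$ a *$G$-scheme* if, for all $\alpha$ and $R$,
$$\sup_{n,k,\omega}G_{n,k}(\omega,\alpha)<\infty,\qquad\lim_n\ \sup_{k<n,\ \|\bar\omega\|\le R,\ \|\alpha'\|\le R}|G_{n,k}(\omega,\alpha')-G(\bar\omega,\alpha')|=0.\tag{3.2}$$
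The scheme of [6, 8] is the case $\mu_{n,k}(\omega,\cdot)=\mu(\bar\omega,\cdot)$.

Take $a_n=n$, $E=E_0=C(T,\mathbf R^d)$ and, for an $\mathbf R^d$-valued measure $\lambda$ on $T$,
$$\Phi(f,\lambda)=\langle x,\lambda(T)\rangle+\int_TG(f(t),\lambda([t,1]))\,dt.$$
We use the following facts from the proof of Theorem 3.1 of [6]. Conditions (V) and (C⁺) hold. We have $I(f)=\int_TG^*(f,f')\,dt$ if $f$ is absolutely continuous and $f(0)=x$, and $I(f)=\infty$ otherwise. Finally, $f\in\partial\Phi(f,\lambda)$ means
$$f(t)=x+\int_0^t\nabla G(f(s),\lambda([s,1]))\,ds,\qquad t\in T,\tag{3.3}$$
where the gradient is in the second variable.

A *$\delta$-tagging* $\tau$ consists of an integer $N\ge1/\delta$ and arbitrary maps $z_0,\dots,z_{N-1}:\mathbf R^d\to\mathbf R^d$ with $\|z_j(y)-y\|\le\delta$. For $\mathbf y=(y_0,\dots,y_N)$ with $y_0=x$, form the Riemann sum
$$S_\tau(\mathbf y)=\frac1N\sum_{j<N}G^*\big(z_j(y_j),N(y_{j+1}-y_j)\big).$$
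The analogue of (2.2) is
$$\Gamma(f)=\lim_{r\downarrow0}\ \lim_{\delta\downarrow0}\ \sup_{\delta\text{-taggings }\tau}\ \inf\Big\{S_\tau(\mathbf y):\max_j\|y_j-f(j/N)\|<r\Big\}.$$

THEOREM 3.1. *Assume* (3.1).

(a) *Every $G$-scheme satisfies the large deviation upper bound with $I$ and the lower bound with $\Gamma$.*

(b) *If $c<\Gamma(f)$, there are a $G$-scheme and $r>0$ such that*
$$\liminf_nn^{-1}\log\mathbf P\{\|Y_n-f\|_\infty<r\}\le-c.$$

*Hence all $G$-schemes satisfy the large deviation principle with rate function $I$ if and only if $\Gamma=I$.*

(c) *If* (3.3) *has at most one solution for each $\lambda$, then $\Gamma=\Lambda$.*

REMARK 3.2. 1. By (b) and (c), the bound of Theorem 2.1(a) remains optimal here when only recursive schemes are allowed. As in Section 2, necessity refers to the whole class. An individual scheme may do better.

2. The equality $\Gamma=I$ can fail for Lipschitz data. If $d=1$, $x=0$ and $G(y,\alpha)=\min\{|y|,1\}(e^\alpha-1)$, the chain with kernel $\mu$ never moves, although $f(t)=t$ has finite action. See [1] for the effect of vanishing rates on jump processes.

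PROOF OF THEOREM 3.1. (I) *Upper bounds.* By (3.1) and (3.2), for each $\theta>0$ there is $C_\theta$ such that $\int e^{\theta\|v\|}\nu(dv)\le e^{C_\theta}$ for all values $\nu$ of the kernels $\mu$ and $\mu_{n,k}$. Hence $|G|$ and $|G_{n,k}|$ are at most $C_\theta$ when $\|\alpha\|\le\theta$, and
$$G^*(z,v)\ge\theta\|v\|-C_\theta.\tag{3.4}$$

For $N\le n$, put $k_j=\lfloor jn/N\rfloor$. Successive conditioning and Markov's inequality give
$$\mathbf P\Big\{\max_{j<N}\ \sup_{j\le Nt\le j+1}\|Y_n(t)-X_{n,k_j}\|>r\Big\}\le N\exp[-n(\theta r-3C_\theta/N)].\tag{3.5}$$
The rate on the right can be made arbitrarily large by choosing first $\theta$ and then $N$. This gives exponential tightness, as in Lemma 3.6 of [6].

With $\varphi_{nk}(t)=\min\{(nt-k)^+,1\}$, set
$$\Phi_n(f,\lambda)=\langle x,\lambda(T)\rangle+\sum_{k<n}G_{n,k}\Big((f(i/n))_{i\le k},\ n^{-1}\!\int\varphi_{nk}\,d\lambda\Big).$$
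Since $Y_n=x+n^{-1}\sum_kZ_{n,k}\varphi_{nk}$, successive conditioning gives the exponential identity. The functions $n^{-1}\Phi_n(\cdot,n\lambda)$ are uniformly bounded. By (3.2), their convergence on compact sets reduces to the case $G_{n,k}(\omega,\cdot)=G(\bar\omega,\cdot)$, which is Lemma 3.5 of [6]. Thus $\{Y_n\}$ is admissible, and (2.1) applies.

(II) *Lower bounds.* Let $\Gamma(f)<c<\infty$, $r>0$ and $0<\eta<1/5$. Choose $0<\delta<r$ so that every $\delta$-tagging admits a vector $\mathbf y$ with
$$\max_j\|y_j-f(j/N)\|<r,\qquad S_\tau(\mathbf y)<c.\tag{3.6}$$
Put $M=c+1$ and $L=(M+1)/\delta^2$. We will take $N\ge1/\delta$ large, and then $n$ large.

For $\omega\in(\mathbf R^d)^{k_j+1}$, let $\mathbf P_\omega$ be the law of the scheme continued from $\omega$. Define $u_j(\omega)\in[0,M]$ by backward recursion. If $\|\bar\omega-f(j/N)\|\ge2r$, let $u_j(\omega)=M$. Otherwise let $u_N(\omega)=0$ and, for $j<N$,
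$$u_j(\omega)=-n^{-1}\log\mathbf E_\omega e^{-nu_{j+1}}.$$
Then
$$e^{-nu_0(x)}\le\mathbf P\Big\{\max_j\|X_{n,k_j}-f(j/N)\|<2r\Big\}+e^{-nM}.\tag{3.7}$$

Set
$$W_j(y)=\sup_\omega\,[u_j(\omega)-L\|\bar\omega-y\|^2]\in[0,M].$$
For each $j<N$ and each $y$, select a history attaining the supremum within $\eta/N$, and let $z_j(y)$ be its last entry. Since $L\|z_j(y)-y\|^2\le M+1$, this defines a $\delta$-tagging. Take $\mathbf y$ as in (3.6).

Fix $j<N$, and let $\omega$ be the history selected for $y_j$. Write
$$z=\bar\omega,\qquad w_j=y_{j+1}-y_j,\qquad\alpha=2L(y_j-z),\qquad\Delta=X_{n,k_{j+1}}-z.$$
Then $\|z-f(j/N)\|<2r$ and $\|\alpha\|\le2L\delta$. Let
$$V=n^{-1}\sum_{k_j\le k<k_{j+1}}G_{n,k}(X_{n,0},\dots,X_{n,k};\alpha),$$
and let $\mathbf Q$ have density $\exp[n(\langle\Delta,\alpha\rangle-V)]$ with respect to $\mathbf P_\omega$. By Jensen's inequality,
$$u_j(\omega)\le\mathbf E_{\mathbf Q}[u_{j+1}+\langle\Delta,\alpha\rangle-V].\tag{3.8}$$
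By the definition of $W_{j+1}$, after expanding the square,
$$u_{j+1}\le W_{j+1}(y_{j+1})+L\|z-y_j\|^2-\langle\Delta-w_j,\alpha\rangle+L\|\Delta-w_j\|^2.$$
The terms $\langle\Delta,\alpha\rangle$ cancel, leaving
$$W_j(y_j)\le W_{j+1}(y_{j+1})+\langle w_j,\alpha\rangle-\mathbf E_{\mathbf Q}V+2L\|w_j\|^2+2L\,\mathbf E_{\mathbf Q}\|\Delta\|^2+\eta/N.$$

Under $\mathbf Q$, the increments $Z_{n,k}$ in this block have exponentially tilted conditional laws, with uniformly bounded second moments. Hence $\mathbf E_{\mathbf Q}\|X_{n,k}-z\|^2\le C/N^2$ for $k_j\le k\le k_{j+1}$, where $C$ does not depend on $n,N,j$ or $\omega$.

The points $z$ and $\alpha$ lie in fixed bounded sets. By (3.2), the bound on $|G_{n,k}|$ and the continuity of $G$, we therefore have $\mathbf E_{\mathbf Q}V\ge(G(z,\alpha)-\eta)/N$ when $N$ is large and then $n$ is large. This holds uniformly in $j$ and $\omega$. For large $N$ we also have $2L\,\mathbf E_{\mathbf Q}\|\Delta\|^2\le\eta/N$. Thus
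$$W_j(y_j)\le W_{j+1}(y_{j+1})+N^{-1}G^*(z_j(y_j),Nw_j)+2L\|w_j\|^2+3\eta/N.\tag{3.9}$$

By (3.4) and (3.6), for every $\theta>0$,
$$\sum_j\|w_j\|^2\le\max_j\|w_j\|\sum_j\|w_j\|\le\theta^{-1}(c+C_\theta/N)(c+C_1).$$
This is at most $\eta/(2L)$ for suitable $\theta$ and all large $N$. Moreover, $u_0(x)\le W_0(x)$, and $W_N(y_N)=0$ because $Lr^2>M$. Summing (3.9), we obtain
$$u_0(x)\le c+4\eta<M.\tag{3.10}$$

Take $N$ so large that $f$ oscillates by less than $r$ on each block and the right side of (3.5) is at most $Ne^{-nM}$. Then (3.7) gives, for large $n$,
$$\mathbf P\{\|Y_n-f\|_\infty<4r\}\ge e^{-n(c+4\eta)}-(N+1)e^{-nM}.$$
This proves the lower bound.

(III) *Optimality.* Let $c<\Gamma(f)$. There is $r>0$ such that, for every $\delta$, some $\delta$-tagging has $S_\tau(\mathbf y)>c$ whenever $\max_j\|y_j-f(j/N)\|<r$.

Fix $0<\varepsilon<1$. Condition $\mu(z,\cdot)$ on a large cube, divide this cube into small cubes, and move the mass of each to its barycenter. By the uniform exponential moment bounds, the cubes can be chosen independently of $z$ so that the resulting law $\nu_z$ has logarithmic Laplace transform $H_z$ satisfying
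$$H_z\le G(z,\cdot)+\varepsilon\ \text{ on }\mathbf R^d,\qquad H_z\ge G(z,\cdot)-\varepsilon\ \text{ on }\bar B(0,1/\varepsilon).$$
The first inequality uses Jensen's inequality on each small cube. For some $R=R(\varepsilon)$, every $\nu_z$ has at most $R$ atoms, all in $\bar B(0,R)$.

Take a tagging as above with $\delta=\varepsilon/(R+1)$, and let $n=mN$. On the $j$th block of $m$ steps, draw the increments independently from $\nu_z$, where $z=z_j(X_{n,jm})$. Throughout the block, $\|X_{n,k}-z\|\le\delta+R/N\le\varepsilon$. Only finitely many histories can occur. On all other histories use $\mu(\bar\omega,\cdot)$, so that the kernels are measurable.

Given the past, the displacement over the block takes at most $(m+1)^R$ values. By Chernoff's bound, each value $w$ has probability at most $\exp[-m(G^*(z,Nw)-\varepsilon)]$. Hence, for large $m$,
$$\mathbf P\{\|Y_n-f\|_\infty<r\}\le(m+1)^{RN}e^{-n(c-\varepsilon)}\le e^{-n(c-2\varepsilon)}.$$

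Carry out this construction for $\varepsilon_i\downarrow0$ along increasing integers $n_i$, and use $\mu$ for all other $n$. The result satisfies (3.2), which proves (b). Since (a) implies $\Gamma\ge I$, the stated equivalence follows.

(IV) *Identification of $\Gamma$.* The hypothesis of (c) is (U). Since $G$-schemes are admissible, Theorem 2.1(a) and part (b) give $\Gamma\le\Lambda$.

For the reverse inequality, repeat (II) with points $z\in\mathbf R^d$ in place of histories. Keep the definition of $u_N$, and keep $u_j(z)=M$ outside $B(f(j/N),2r)$. Inside this ball, put
$$u_j(z)=M\wedge\inf\Big\{u_{j+1}\big(g(\tfrac{j+1}N)\big)+\int_{j/N}^{(j+1)/N}G^*(g,g')\,dt\Big\}.$$
The infimum is over $\alpha\in\mathbf R^d$ and solutions of $g'=\nabla G(g,\alpha)$ with $g(j/N)=z$. Solutions exist because $\nabla G(\cdot,\alpha)$ is continuous and bounded. The bound is uniform for bounded $\alpha$.

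If $\Delta$ is the displacement of $g$, the integral equals $\langle\Delta,\alpha\rangle-V$ with $V=\int G(g,\alpha)\,dt$. So (3.8) holds without expectations. Since $g$ moves by $O(1/N)$ on the block, the same estimates give (3.10).

Concatenating near minimizers yields a path $g$ with $I(g)\le c+5\eta<M$ and $\|g(j/N)-f(j/N)\|<2r$ for all $j$. The set $\{I\le M\}$ is equicontinuous, so $\|g-f\|_\infty<4r$ if $N$ is large. The path $g$ solves (3.3) for a finitely supported $\lambda$, and therefore $\Lambda(g)=I(g)$ by Lemma 2.7. Letting $r,\eta\downarrow0$ and $c\downarrow\Gamma(f)$, we get $\Lambda(f)\le\Gamma(f)$. □

An *Osgood function* is a continuous nondecreasing function $\kappa:[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, with $\int_0^1ds/\kappa(s)=\infty$.

COROLLARY 3.3. *Assume* (3.1). *Suppose that for all $R,\varepsilon>0$ there are $\rho>0$ and an Osgood function $\kappa$ with the following property. Whenever $\|y\|\le R$, $\|z-y\|\le\rho$ and $m=1+G^*(y,v)<\infty$, some $w$ satisfies*
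$$G^*(z,w)\le G^*(y,v)+\varepsilon m,\qquad\langle w-v,z-y\rangle\le m\,\kappa(\|z-y\|^2).\tag{3.11}$$
*Then $\Gamma=I$, and every $G$-scheme satisfies the large deviation principle with rate function $I$.*

REMARK 3.4. 1. The Lipschitz-type condition of [4, 8] has $\|w-v\|\le Cm\|z-y\|$ in place of the second inequality in (3.11). It is covered by $\kappa(s)=Cs$.

2. Let $F_1$ be a random field with $\mathcal L(F_1(y))=\mu(y,\cdot)$. It suffices that on each bounded set, for some Osgood function $\kappa$,
$$\sup_{y\ne z}\mathbf E\exp\frac{\langle F_1(z)-F_1(y),z-y\rangle}{\kappa(\|z-y\|^2)}<\infty.$$
Indeed, there is a law $\mathbf Q$ with relative entropy $G^*(y,v)$ and $\mathbf E_{\mathbf Q}F_1(y)=v$ ([8], Lemma 6.2.3). For $w=\mathbf E_{\mathbf Q}F_1(z)$, the entropy inequality gives (3.11) with a multiple of $\kappa$. Condition (3.6) of [6] implies the displayed bound with linear $\kappa$.

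3. Let $d=2$ and $G(y,\alpha)=\alpha_1\tanh y_2+\alpha_2^2/2$. Then $\Phi^*(f,g)=\infty$ unless $g_1'=\tanh f_2$ almost everywhere, so condition 11 of [6] fails at every path of finite action. Corollary 3.3 and Theorem 3.1(c) nevertheless give $\Lambda=I$.

PROOF OF COROLLARY 3.3. Let $I(f)<\infty$, $R>\|f\|_\infty$ and $0<\varepsilon\le1$. We may assume $\rho\le1$. Put $m(t)=1+G^*(f(t),f'(t))$.

Given a $\delta$-tagging, construct $g$ block by block, starting from $g(0)=x$. On the $j$th block, let $z(t)=z_j(g(j/N))$. Where $\|z(t)-f(t)\|\le\rho$, let $g'(t)$ be a measurable selection of $w$ in (3.11) for $(y,v,z)=(f(t),f'(t),z(t))$. Elsewhere let $g'=f'$.

By (3.4), both $\|f'\|$ and $\|g'\|$ are at most $Cm$, where $C=2+C_1$. Hence
$$\|z(t)-g(t)\|\le\sigma=\delta+C\sup_{0\le t'-s\le\delta}\int_s^{t'}m,$$
and $\sigma\to0$ as $\delta\to0$. Let $\sigma\le\rho/2$ and $e=\|g-f\|^2$. As long as $e\le\rho^2/4$, (3.11) gives
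$$e'\le2m\,\kappa(e+2\sigma)+4C\sigma m\qquad\text{almost everywhere}.$$

By the Osgood–Bihari inequality, applied to $e+2\sigma$, the supremum of $e$ over this initial interval tends to $0$ with $\delta$, uniformly over taggings. For small $\delta$ the interval is therefore all of $T$, and $g\to f$ uniformly. By Jensen's inequality on each block,
$$S_\tau\big((g(j/N))_{j\le N}\big)\le\int_TG^*(z(t),g'(t))\,dt\le I(f)+\varepsilon(1+I(f)).$$
Thus $\Gamma(f)\le I(f)$, and Theorem 3.1 applies. □
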